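\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\f{\varphi}
\def\div{{\rm div}\,}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{A short proof of the nondegeneracy of bubbles\\ with constant mean curvature in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\footnotesize {\bf Abstract.} \it
For $k>1$, Cora and Musina showed that the conformally parametrized round spheres of mean curvature $k$ in $\H^3$ form a nondegenerate manifold of solutions to the $k$-bubble system. We give a short and self-contained proof. In a ball model centered at the bubble the constant $k$ cancels from the linearized system, which becomes the Euclidean one. Its solutions are then counted by means of an identity for harmonic polynomials.}

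\bigskip

\section{Introduction}

Let $k>1$, and let $\H^3$ be the half-space $\R^3_+=\{p_3>0\}$ with the metric $p_3^{-2}\delta_{ij}$. A conformal immersion $u$ of $\S^2\equiv\R^2\cup\{\infty\}$ into $\H^3$ has mean curvature $k$, and is called a {\em $k$-bubble}, if it solves
\begin{equation}\label{eq:problem}
\Delta u-2u_3^{-1}G(\nabla u)=2k\,u_3^{-1}\,\partial_xu\wedge\partial_yu\quad\text{on $\R^2$,}
\end{equation}
where $G_\ell(\nabla u)=\nabla u_3\cdot\nabla u_\ell-\frac12|\nabla u|^2\delta_{\ell3}$ for $\ell=1,2,3$.

The basic examples are the spheres of hyperbolic radius $\rho_k=\artanh(1/k)$. If
$$
\omega(x,y)=\frac{(2x,\,2y,\,x^2+y^2-1)}{1+x^2+y^2}
$$
denotes the inverse stereographic projection, their inward-pointing conformal parametrizations make up the manifold
\begin{equation}\label{eq:Z}
Z=\big\{\,r(\omega\circ g+ke_3)+q_1e_1+q_2e_2~\big|~g\in PGL(2,\C),~r>0,~q_1,q_2\in\R\,\big\}.
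\end{equation}
The linearization of (\ref{eq:problem}) at $U\in Z$ reads
\begin{equation}\label{eq:lin}
\Delta\f-2U_3^{-1}G'(\nabla U)\nabla\f=-U_3^{-1}\f_3\Delta U
+2k\,U_3^{-1}\big(\partial_x\f\wedge\partial_yU+\partial_xU\wedge\partial_y\f\big).
\end{equation}
The following statement is the main result of Cora and Musina \cite[Theorem 1.1]{CoMu}, who applied it to construct embedded spheres with almost constant mean curvature.

\begin{Theorem}[Nondegeneracy]\label{T:main}
For every $U\in Z$, the space of solutions $\f\in{\cal C}^2(\S^2,\R^3)$ to (\ref{eq:lin}) coincides with the tangent space $T_UZ$.
\end{Theorem}

The argument in \cite{CoMu}, which is the only one we know of in the literature, is carried out in the half-space. It splits (\ref{eq:lin}) into a tangential and a normal part, both carrying weights that depend on $k$. The first part is reduced to the Cauchy--Riemann equations through an integral identity, and the second one is treated as a weighted eigenvalue problem.

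The Euclidean counterpart of Theorem \ref{T:main} is due to Isobe \cite[Lemma 5.5]{Is}; see also Chanillo and Malchiodi \cite[Appendix]{ChMa} and Musina \cite[Proposition 3.1]{Mu}. A geometric proof, based on the linearized Hopf differential, is in \cite{GLZ}. One could follow that route in $\H^3$ as well, or use the comparison between the second variations of area and energy in \cite{EM,SS}. One then has to show that solutions to (\ref{eq:lin}) preserve conformality to first order, to bring in the Jacobi operator of the area and its kernel, and to classify the conformal vector fields on $\S^2$.

The proof below does not split the system, and it uses no complex analysis and no second variation formula. The only analytic input is the completeness of spherical harmonics. The key remark, which seems to be new, is that in a ball model centered at the bubble {\em the hyperbolic linearized operator is equal to the Euclidean one}, for every $k>1$ (Lemma \ref{L:ball}).

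We do not quote the Euclidean result, but prove it in a few lines (Lemma \ref{L:count}). The idea of expanding the Euclidean system in spherical harmonics is taken from \cite{ChMa}. Our computation on harmonic polynomials is close to that of Luckhaus and Zemas \cite[Section 4]{LZ}, who studied the operator $A$ in (\ref{eq:A}), with the opposite sign, by means of harmonic extensions and their divergence.

Section \ref{S:prel} recalls some standard facts, and Section \ref{S:nondeg} contains the proof.

\section{Notation and preliminaries}\label{S:prel}

The symbols $\cdot$, $|~|$ and $\wedge$ always refer to the Euclidean structure of $\R^3$. The index $\alpha$ runs over the two variables $x,y$, and $z=x+iy$.

\subsection{The half-space and the ball models}\label{SS:models}

For a map $u$ from $\R^2$ into an oriented Riemannian $3$-manifold, put
$$
N(u)=D_x\partial_xu+D_y\partial_yu-2k\,\partial_xu\times\partial_yu\,,
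$$
where $D$ and $\times$ are the covariant derivative and the vector product of the target. For a metric $h^{-2}\delta_{ij}$ on an open subset of $\R^3$ this means
\begin{equation}\label{eq:N}
h(u)N(u)=h(u)\Delta u-2\sum_\alpha\big(\nabla h(u)\cdot\partial_\alpha u\big)\partial_\alpha u+|\nabla u|^2\,\nabla h(u)-2k\,\partial_xu\wedge\partial_yu\,.
\end{equation}
In the half-space we have $h(p)=p_3$, and we write $N_\H$ for $N$. Then (\ref{eq:problem}) is the equation $N_\H(u)=0$, and (\ref{eq:lin}) is the equation $N_\H'(U)\f=0$.

As a second model we take the Poincar\'e ball
$$
\B=\{|p|<R\}\,,\qquad h(p)=\frac{R^2-|p|^2}{2R}\,,\qquad R:=\coth\frac{\rho_k}{2}>1\,.
$$
The radius $R$ is chosen so that the hyperbolic sphere of radius $\rho_k=2\artanh(1/R)$ about $0$ is the Euclidean unit sphere. Since $k=\coth\rho_k=(R^2+1)/(2R)$, formula (\ref{eq:N}) becomes
\begin{multline}\label{eq:NB}
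(R^2-|u|^2)N_\B(u)=(R^2-|u|^2)\Delta u+4\sum_\alpha(u\cdot\partial_\alpha u)\partial_\alpha u\\
-2|\nabla u|^2u-2(R^2+1)\,\partial_xu\wedge\partial_yu\,.
\end{multline}
Any point of $\H^3$ can be sent to $0$ by an orientation preserving isometry $F:\H^3\to\B$. As $N$ is defined by the metric and the orientation alone, we have
\begin{equation}\label{eq:natural}
N_\B(F\circ u)=dF(u)\,N_\H(u)\,.
\end{equation}

\subsection{M\"obius transformations and hyperbolic translations}\label{SS:Z}

Write $U\in Z$ as $U=c+r\nu$, where $\nu=\omega\circ g$ and $c=(q_1,q_2,kr)$. Thus $U$ is a conformal diffeomorphism onto the Euclidean sphere of radius $r$ about $c$, and $\partial_xU\wedge\partial_yU$ points inward. This sphere has hyperbolic radius $\rho_k$ and hyperbolic center $(q_1,q_2,r/\sinh\rho_k)$.

By varying the parameters in (\ref{eq:Z}) one sees that $T_UZ$ consists of the functions
$$
({\rm Re}\,\zeta)\,\partial_xU+({\rm Im}\,\zeta)\,\partial_yU+bU+a\,,
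$$
where $\zeta(z)$ is a complex polynomial of degree at most $2$, $b\in\R$ and $a\in\langle e_1,e_2\rangle$. If such a function vanishes identically, its scalar product with $\nu$ gives $(bc+a)\cdot\nu+br\equiv0$. Since $\nu$ covers the unit sphere, we get $b=0$ and $a=0$. Then $\zeta=0$, because $U$ is an immersion. Hence
\begin{equation}\label{eq:nine}
\dim T_UZ=6+1+2=9\,.
\end{equation}

\subsection{Spherical harmonics}\label{SS:harmonics}

Let ${\cal H}_n$ be the space of homogeneous harmonic polynomials of degree $n$ on $\R^3$, regarded also as functions on the unit sphere. It is classical that $\Delta_{\S^2}=-n(n+1)$ on ${\cal H}_n$, and that $L^2(\S^2)$ is the orthogonal Hilbert sum of the spaces ${\cal H}_n$, $n\ge0$; see for instance \cite[Chapter IV]{SW}.

The infinitesimal rotations
$$
L_{ij}=p_j\partial_{p_i}-p_i\partial_{p_j}\,,\qquad i,j=1,2,3,
$$
are tangent to the sphere and skew-symmetric in $L^2(\S^2)$, while $\Delta_{\S^2}$ is symmetric. All these operators map ${\cal H}_n$ into itself. Therefore they commute, on ${\cal C}^2(\S^2)$, with the orthogonal projection $\Pi_n$ onto ${\cal H}_n$. On vector fields, $\Delta_{\S^2}$ and $\Pi_n$ act componentwise.

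\section{Nondegeneracy of hyperbolic $k$-bubbles}\label{S:nondeg}

Fix $U\in Z$. Choose an orientation preserving isometry $F:\H^3\to\B$ that sends the hyperbolic center of $U(\S^2)$ to $0$, and put
$$
w=F\circ U\,,\qquad \mu=|\partial_xw|=|\partial_yw|\,.
$$
Then $w$ is a smooth conformal diffeomorphism onto the unit sphere, and $\partial_xw\wedge\partial_yw$ points inward. Thus $\{\mu^{-1}\partial_xw,\,\mu^{-1}\partial_yw,\,-w\}$ is a positive orthonormal frame, and
\begin{equation}\label{eq:conf}
\Delta(f\circ w)=\mu^2(\Delta_{\S^2}f)\circ w\qquad\text{for $f\in{\cal C}^2(\S^2)$.}
\end{equation}
In particular,
\begin{equation}\label{eq:w}
w\cdot\partial_\alpha w=0\,,\quad |\nabla w|^2=2\mu^2\,,\quad \partial_xw\wedge\partial_yw=-\mu^2w\,,\quad \Delta w=-2\mu^2w\,.
\end{equation}
Inserting (\ref{eq:w}) in (\ref{eq:NB}) we find $N_\B(w)=0$. By (\ref{eq:natural}), this confirms that every element of $Z$ solves (\ref{eq:problem}).

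For $f\in{\cal C}^1(\S^2,\R^3)$ we define the vector field $Af$ by $(Af)_i=\sum_jL_{ij}f_j$. In terms of any ${\cal C}^1$ extension of $f$ to a neighborhood of the sphere, with Jacobian matrix $df$, we have
\begin{equation}\label{eq:A}
Af=(df)^{\!\top}p-(\div f)\,p=\nabla(p\cdot f)-f-(\div f)\,p\,.
\end{equation}

\begin{Lemma}\label{L:ball}
Let $f\in{\cal C}^2(\S^2,\R^3)$ and $\psi=f\circ w$. Then
$$
N_\B'(w)\psi=\Delta\psi-2\big(\partial_x\psi\wedge\partial_yw+\partial_xw\wedge\partial_y\psi\big)
=\mu^2\big(\Delta_{\S^2}f-2Af\big)\circ w\quad\text{on $\R^2$.}
$$
\end{Lemma}

\proof
Put $W=\partial_x\psi\wedge\partial_yw+\partial_xw\wedge\partial_y\psi$. Since $\partial_yw=\partial_xw\wedge w$ and $\partial_xw=w\wedge\partial_yw$, the formula for the double vector product gives
\begin{equation}\label{eq:W}
W=\sum_\alpha\big[(w\cdot\partial_\alpha\psi)\,\partial_\alpha w-(\partial_\alpha w\cdot\partial_\alpha\psi)\,w\big]\,.
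\end{equation}
Differentiate (\ref{eq:NB}) at $u=w$ in the direction $\psi$. By $N_\B(w)=0$ and (\ref{eq:w}),
\begin{align*}
(R^2-1)N_\B'(w)\psi={}&(R^2-1)\Delta\psi-2(R^2+1)W\\
&+4\sum_\alpha\big[(w\cdot\partial_\alpha\psi)\,\partial_\alpha w-(\partial_\alpha w\cdot\partial_\alpha\psi)\,w\big]\\
&+4\Big[\mu^2(\psi\cdot w)\,w+\sum_\alpha(\psi\cdot\partial_\alpha w)\,\partial_\alpha w-\mu^2\psi\Big]\,.
\end{align*}
The second line is $4W$. The third line vanishes, because the vectors $t_1=\mu^{-1}\partial_xw$, $t_2=\mu^{-1}\partial_yw$, $t_3=w$ form an orthonormal basis. So the right-hand side equals $(R^2-1)(\Delta\psi-2W)$, which proves the first equality.

Next, extend $f$ and put $M=df(w)$, so that $\partial_\alpha\psi=M\partial_\alpha w$. By (\ref{eq:W}),
$$
\mu^{-2}W=\sum_{i=1}^3\big[(w\cdot Mt_i)\,t_i-(t_i\cdot Mt_i)\,w\big]=M^{\!\top}w-({\rm tr}\,M)\,w=(Af)\circ w\,,
$$
where we could include the term $i=3$ since it is zero. Together with (\ref{eq:conf}), this gives the second equality.
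\QED

\begin{Lemma}\label{L:count}
The solutions $f\in{\cal C}^2(\S^2,\R^3)$ to
\begin{equation}\label{eq:sphere}
\Delta_{\S^2}f=2Af
\end{equation}
form a space of dimension at most $9$.
\end{Lemma}

\proof
Let $f$ be a solution. By Subsection \ref{SS:harmonics}, each $\Pi_nf$ solves (\ref{eq:sphere}) as well. Fix $n\ge1$, regard $P=\Pi_nf$ as a harmonic polynomial field on $\R^3$, and put
$$
s=p\cdot P\,,\qquad \eta=\div P\,.
$$
These polynomials are homogeneous of degrees $n+1$ and $n-1$, and $\Delta s=2\eta$. By (\ref{eq:A}), equation (\ref{eq:sphere}) for $P$ reads $-n(n+1)P=2(\nabla s-P-\eta\,p)$, that is,
\begin{equation}\label{eq:P}
(n-1)(n+2)\,P=2(\eta\,p-\nabla s)\,.
\end{equation}
Both sides are homogeneous of degree $n$, so (\ref{eq:P}) holds on all of $\R^3$. We take its divergence and its scalar product with $p$. Since $\div(\eta\,p)=(n+2)\eta$ and $p\cdot\nabla s=(n+1)s$ by Euler's identity, we obtain
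\begin{equation}\label{eq:scalar}
(n-2)(n+1)\,\eta=0\,,\qquad n(n+3)\,s=2|p|^2\eta\,.
\end{equation}
There are three cases.
\begin{itemize}
\item[$i)$] If $n\ge3$, then $\eta=s=0$ by (\ref{eq:scalar}), and $P=0$ by (\ref{eq:P}).
\item[$ii)$] If $n=2$, then $s=\frac15|p|^2\eta$. By (\ref{eq:P}), $P$ depends linearly on the linear form $\eta$.
\item[$iii)$] If $n=1$, then $\eta=s=0$. The linear map $P$ satisfies $p\cdot P\equiv0$, so it is skew-symmetric.
\end{itemize}
Hence $f=\Pi_0f+\Pi_1f+\Pi_2f$, where $\Pi_0f$ is a constant vector. Each of the three summands lies in a fixed space of dimension at most $3$.
\QED

\noindent
{\bf Proof of Theorem \ref{T:main}.}
Let $K$ be the space of solutions $\f\in{\cal C}^2(\S^2,\R^3)$ to (\ref{eq:lin}). Since $N_\H$ vanishes on $Z$, we have $T_UZ\subseteq K$.

Let $\f\in K$ and $\psi=dF(U)\f$. Differentiating (\ref{eq:natural}) at $U$ and using $N_\H(U)=0$, we get
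$$
N_\B'(w)\psi=dF(U)\,N_\H'(U)\f=0\,.
$$
By Lemma \ref{L:ball}, the field $f=\psi\circ w^{-1}\in{\cal C}^2(\S^2,\R^3)$ solves (\ref{eq:sphere}) away from the point $w(\infty)$, hence everywhere by continuity. The linear map $\f\mapsto f$ is injective, so $\dim K\le9$ by Lemma \ref{L:count}. In view of (\ref{eq:nine}), we conclude that $K=T_UZ$.
\QED

\begin{Remark}
In case $ii)$, writing $\eta=\frac{10}{3}\,v\cdot p$ with $v\in\R^3$ gives $P=(v\cdot p)p-\frac13|p|^2v$. Since the bound in Lemma \ref{L:count} is attained, the kernel of $N'_\B(w)$ consists exactly of the functions
$$
a+b\wedge w+(v\cdot w)\,w\,,\qquad a,b,v\in\R^3.
$$
\end{Remark}

\end{document}
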